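\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Maps preserving tensors of bounded border rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the cone of decomposable tensors or, more generally, the cone over a rational homogeneous variety. We show that the bijective linear maps preserving the secant variety $\sigma_r(X)$ are exactly those preserving a certain homogeneous cone $Y\supseteq X$ with $\sigma_r(Y)=\sigma_r(X)$. From this we determine these maps, for every $r$, for tensors of order three of any format, for cubical tensors of any order, for symmetric and for alternating tensors, and whenever the ambient space has dimension at least $\frac12(\dim X)^3$.
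\end{abstract}
\maketitle

\section{Introduction}

Let $V_1,\ldots,V_k$ be complex vector spaces of dimensions $2\le n_1\le\ldots\le n_k$, let $V=V_1\otimes\cdots\otimes V_k$, and let $X\subseteq V$ be the set of decomposable tensors. The Zariski closure $\sigma_r(X)$ of the set of sums of $r$ elements of $X$ is the $r$-th \emph{secant variety} of $X$. Its elements are the tensors of \emph{border rank} at most $r$. We are interested in the bijective linear maps $\phi:V\to V$ such that
$$\phi(\sigma_r(X))\subseteq\sigma_r(X).$$
Among them are the maps of the \emph{standard form}
\begin{equation}\label{sf}
\phi(v_1\otimes\cdots\otimes v_k)=a_1v_{\tau(1)}\otimes\cdots\otimes a_kv_{\tau(k)},
\end{equation}
where $\tau$ is a permutation and the $a_i:V_{\tau(i)}\to V_i$ are isomorphisms. Other maps appear if $\sigma_r(X)=V$, and also if $\sigma_r(X)$ is a variety of matrices in disguise. Namely, put $U=V_1\otimes\cdots\otimes V_{k-1}$, let $m=\dim U$, and let $c=m-1-\sum_{i<k}(n_i-1)$ be the codimension of the set of decomposable tensors in $U$. If
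\begin{equation}\label{unb}
c<r<\min\{m,n_k\},
\end{equation}
then $\sigma_r(X)$ is the set of matrices of rank at most $r$ in $U\otimes V_k$ \cite{CGG}, and so the whole of $GL(U)$ preserves it. Our aim is to show, for large classes of formats and for \emph{all} $r$, that nothing else can happen.

The case $r=1$ is due to Westwick \cite{Wes}, and the case $k=2$ is classical. For the motivation from quantum information theory see \cite{Joh}. The general problem was taken up by Gesmundo, Han and Lovitz \cite{GHL}. They obtained \eqref{sf} for $r$ below a bound determined by the sizes of flattenings, found the exception \eqref{unb} for the formats $2\times a\times b$, and treated symmetric tensors for restricted values of $r$. If $n_1=\ldots=n_k=q$, their result reaches $r=q^{\lfloor k/2\rfloor}$, whereas $\sigma_r(X)\ne V$ for all $r<q^k/(kq-k+1)$. For $k=3$ this leaves the range from $q$ to about $q^2/3$. Their main proof uses the equations of $\sigma_r(X)$ of degree $r+1$, and for most $r$ no equations are known. More recently, Biaggi et al.\ \cite{BDGMM} returned to the question, and reported that matrix pencils were the only source of unexpected continuous symmetries known to them.

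We will follow the approach to preserver problems of Platonov and \DJ okovi\'c \cite{PD}, in the form in which Alaminos, Bre\v sar, \v Spenko and Villena \cite{ABSV} applied it to zeros of polynomials (see also \cite{Dyn,GG}). The preservers form an algebraic group containing a known irreducible group. One examines the possible connected overgroups, discards the unwanted ones, and finishes by passing to the normalizer. In \cite{ABSV} an overgroup is discarded by testing it on explicit matrices. No such test is available here, since one does not know explicit tensors of large border rank. We will show instead that an overgroup can occur only if its closed orbit has the same $r$-th secant variety as $X$.

In Section 2 we prove this for the cone $X$ over an arbitrary rational homogeneous variety. We deduce that, if $\dim V\ge\frac12(\dim X)^3$, then every proper secant variety of $X$ has the same preservers as $X$.

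In Section 3 we solve the problem completely for tensors of order three, for formats in which all but at most one of the $n_i$ are equal, for formats with $n_k>c$, for symmetric and alternating tensors, and for partially symmetric tensors with all degrees at least three. We do not settle every format. If $k\ge4$ and $\dim V<\frac12(\dim X)^3$, the largest values of $r$ may remain open, and for those we only reduce the problem to a weak form of a conjecture of Abo, Ottaviani and Peterson \cite{AOP}.

\section{The homogeneous case}

This section leads to Theorem \ref{main} and to its numerical consequence, Theorem \ref{large}. We begin with the background from geometry and from group theory.

\subsection{Remarks on secant varieties}

All vector spaces are complex and finite dimensional. By a \emph{cone} we mean a nonzero irreducible Zariski closed subset of a vector space which is stable under scalars. Dimensions and tangent spaces are taken in the affine sense. The secant varieties of a cone $X$ are defined as above. They are cones, and
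\begin{equation}\label{triv}
\dim\sigma_r(X)\le r\dim X.
\end{equation}

Let $Z=\sigma_r(X)$, and let $\Phi:X^r\to Z$ be the sum map. By generic smoothness there is a dense open set $\Omega\subseteq X^r$, consisting of tuples of smooth points, on which $\Phi$ is a submersion into the smooth locus of $Z$. Thus we have Terracini's formula
\begin{equation}\label{ter}
T_zZ=T_{x_1}X+\ldots+T_{x_r}X,\qquad x=(x_1,\ldots,x_r)\in\Omega,\quad z=\Phi(x).
\end{equation}
For a smooth point $z$ of $Z$, let $L_z\subseteq Z$ be the closure of the set of smooth points $z'$ with $T_{z'}Z=T_zZ$. For general $z$ this fiber of the Gauss map is a linear subspace \cite[Theorem I.2.3]{Zak}. We shrink $\Omega$ so that this holds for all $z\in\Phi(\Omega)$. If $x\in\Omega$, then $(t_1x_1,\ldots,t_rx_r)\in\Omega$ for general scalars $t_i$, and rescaling does not change the right-hand side of \eqref{ter}. Hence $\sum t_ix_i\in L_{\Phi(x)}$ for general $t_i$, and therefore
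\begin{equation}\label{gauss}
x_1,\ldots,x_r\in L_{\Phi(x)}\qquad\text{for all }x\in\Omega.
\end{equation}

We will also need two facts about a cone $X'$ which spans a space $U'$ and has codimension $c'$ in it. First, a general subspace of $U'$ of dimension greater than $c'$ is spanned by its intersection with $X'$ \cite[Proposition 18.10]{Har}. Second, if $r\le c'$, then the span of $r$ general points of $X'$ meets $X'$ only in the $r$ lines through these points. This is the trisecant lemma \cite[Proposition 2.6]{CC}. The first fact gives the following known lemma (cf.\ \cite{CGG}).

\begin{lemma}\label{det}
Let $X'\cdot W=\{x\otimes w\mid x\in X',\,w\in W\}$. If $r>c'$, then $\sigma_r(X'\cdot W)$ is the set of all matrices of rank at most $r$ in $U'\otimes W$.
\end{lemma}

\begin{proof}
One inclusion is clear. A general matrix of rank at most $r$ lies in $A\otimes W$ for a general subspace $A\subseteq U'$ of dimension $\min\{r,\dim U'\}>c'$, and $A$ has a basis in $X'$.
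\end{proof}

\subsection{Irreducible groups and their overgroups}

For a cone $Z\subseteq V$ we write
$$\PP(Z)=\{\phi\in GL(V)\mid\phi(Z)\subseteq Z\}.$$
Comparing dimensions we see that $\phi(Z)=Z$ for $\phi\in\PP(Z)$. So $\PP(Z)$ is an algebraic group, and its identity component is a normal subgroup. We refer to \cite{Bor} for the basic theory of such groups.

Let $G\subseteq GL(V)$ be a connected algebraic group which contains the scalars and acts irreducibly, and let $\g$ be its Lie algebra. Then $G$ is reductive, and a Borel subgroup of $G$ fixes exactly one line in $V$. The orbit of this line is the only closed orbit of $G$ in the projective space of $V$. We denote the cone over this orbit by $X_G$, and call such cones \emph{homogeneous}. The set $X_G\setminus\{0\}$ is a single $G$-orbit, and $T_xX_G=\g x$ for each of its points $x$. By the uniqueness of the closed orbit, the normalizer of $G$ preserves $X_G$.

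If $H$ is a connected algebraic group containing $G$, then a Borel subgroup of $G$ lies in a Borel subgroup of $H$, and the two fix the same line. Consequently,
\begin{equation}\label{over}
X_G\subseteq X_H=HX_G.
\end{equation}

The next lemma is not new. It goes back to \AA dlandsvik \cite{Ad}, and its use for irreducible representations is due to Taveira Blomenhofer and Casarotti \cite{BC}. We include the short proof. Put $\sigma_0(Y)=\{0\}$.

\begin{lemma}\label{inc}
Let $Y=X_H$ be a homogeneous cone, and let $\delta_j=\dim\sigma_j(Y)-\dim\sigma_{j-1}(Y)$ for $j\ge1$. Then $\delta_{j+1}\le\delta_j$, and equality is possible only if $\delta_j=0$ or $\delta_j=\dim Y$.
\end{lemma}

\begin{proof}
For general points $y_i\in Y$ set
$$I_j(y_0;y_1,\ldots,y_{j-1})=T_{y_0}Y\cap\bigl(T_{y_1}Y+\ldots+T_{y_{j-1}}Y\bigr).$$
By \eqref{ter} this space has dimension $\dim Y-\delta_j$. Hence $\delta_{j+1}\le\delta_j$. Suppose that $\delta_{j+1}=\delta_j<\dim Y$. Then
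$$I_j(y_0;y_1,\ldots,y_{j-1})=I_{j+1}(y_0;y_1,\ldots,y_j)=I_j(y_0;y_2,\ldots,y_j).$$
So the left-hand side does not depend on $y_1$, and by symmetry it depends only on $y_0$. Denote it by $I(y_0)$. The nonzero spaces $I(y_0)$ span an $H$-stable subspace, which must be $V$. On the other hand, this span lies in $T_{y_1}Y+\ldots+T_{y_{j-1}}Y$ for general $y_1,\ldots,y_{j-1}$. Therefore $\sigma_{j-1}(Y)=V$ and $\delta_j=0$.
\end{proof}

\subsection{Main theorem}

Suppose that a connected group $H$ preserves $\sigma_r(X)$. We may then apply one element of $H$ to all the summands of $x_1+\ldots+x_r$ without leaving $\sigma_r(X)$. The crucial point is that we may even apply a different element to each summand. This holds for every cone $X$, homogeneous or not.

\begin{lemma}\label{key}
Let $X\subseteq V$ be a cone, let $H$ be a connected algebraic subgroup of $\PP(\sigma_r(X))$, and let $Y$ be the closure of $HX$. Then $\sigma_r(Y)=\sigma_r(X)$.
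\end{lemma}

\begin{proof}
Write $Z=\sigma_r(X)$, and let $\h$ be the Lie algebra of $H$. The action map $H\times X\to Y$ is dominant and $H$-equivariant. By generic smoothness, a general point $p\in X$ is therefore a smooth point of $Y$, and
\begin{equation}\label{tan}
T_pY=\h p+T_pX.
\end{equation}
Fix $x^0\in\Omega$ such that this applies to all its entries, and put $z^0=\Phi(x^0)$.

Since $\Phi$ is a submersion at $x^0$, it is a projection in suitable local holomorphic coordinates. Hence there is a holomorphic map $s=(s_1,\ldots,s_r)$, from a neighborhood of $(x^0,z^0)$ in $\Omega\times Z$ to $\Omega$, such that
$$\Phi(s(x,z))=z\quad\text{and}\quad s(x,\Phi(x))=x.$$
For $x$ close to $x^0$ and $h\in H$ close to $1$ define
$$y_i(x,h)=h\,s_i\bigl(x,h^{-1}\Phi(x)\bigr)\in Y.$$
Let $z=\Phi(x)$. By \eqref{gauss} we have $s_i(x,h^{-1}z)\in L_{h^{-1}z}$. As $h$ is a linear automorphism of $Z$, it maps $L_{h^{-1}z}$ onto $L_z$. Thus $y_i(x,h)\in L_z$, whatever $h$ is. Now $L_z$ is a linear subspace contained in $Z$. It follows that the map
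$$\Psi(x,h_1,\ldots,h_r)=\bigl(y_1(x,h_1),\ldots,y_r(x,h_r)\bigr)\in Y^r$$
takes its values in the closed set of tuples whose sum lies in $Z$.

We claim that $\Psi$ is a submersion at $(x^0,1,\ldots,1)$. Since $\Psi(x,1,\ldots,1)=x$, the image of its differential contains $\bigoplus_iT_{x_i^0}X$. Next, differentiate with respect to $h_i$ in the direction $\xi\in\h$. All entries of the resulting tuple are zero except the $i$-th one, which is
$$\xi x_i^0-\frac{\partial s_i}{\partial z}(x^0,z^0)(\xi z^0).$$
The second term lies in $T_{x_i^0}X$, because $s_i$ has values in $X$. By \eqref{tan}, the image of the differential is all of $\bigoplus_iT_{x_i^0}Y$, as claimed.

The image of $\Psi$ therefore contains a nonempty subset of $Y^r$ that is open in the Euclidean topology, and so it is Zariski dense in $Y^r$. This proves $\sigma_r(Y)\subseteq Z$. The converse inclusion is obvious.
\end{proof}

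\begin{theorem}\label{main}
Let $X=X_G$ be a homogeneous cone and let $Z=\sigma_r(X)$. Let $H$ be the identity component of $\PP(Z)$, and let $Y=X_H$. Then
$$X\subseteq Y,\qquad\sigma_r(Y)=Z,\qquad\PP(Z)=\PP(Y).$$
\end{theorem}

\begin{proof}
The group $H$ contains $G$, so $X_H$ is defined, and $X\subseteq Y=HX$ by \eqref{over}. Lemma \ref{key} gives $\sigma_r(Y)=Z$, and hence $\PP(Y)\subseteq\PP(Z)$. Conversely, $\PP(Z)$ normalizes $H$, and therefore preserves $X_H$.
\end{proof}

The notation $Z$, $H$, $Y$ will be kept for the rest of the paper, and $\h$ will denote the Lie algebra of $H$. Note that $H$ and $Y$ depend only on $Z$.

\subsection{Spaces of large dimension}

If $Y\ne X$, then $\dim Y>\dim X$, while $\dim\sigma_r(Y)\le r\dim X$. So the dimension of $\sigma_r(Y)$ falls short of the bound \eqref{triv} for $Y$ by at least $r$. Lemma \ref{inc} leaves little room for such a loss.

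\begin{theorem}\label{large}
Let $X\subseteq V$ be a homogeneous cone, let $n=\dim X$ and $N=\dim V$, and assume that $\sigma_r(X)\ne V$. If
$$N\ge\frac{n^3}{2}\qquad\text{or}\qquad r<\frac Nn-\frac{n-1}{2},$$
then $\PP(\sigma_r(X))=\PP(X)$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} it is enough to show that $Y=X$. Suppose that $\dim Y>n$, and consider the numbers $\delta_j$ attached to $Y$. They do not increase, and their sum is $N$ because $Y$ spans $V$. By Lemma \ref{inc}, each of the values $1,\ldots,n$ occurs among them at most once. We have
\begin{equation}\label{sum}
\delta_1+\ldots+\delta_r=\dim Z\le rn,
\end{equation}
so that $\delta_r\le n$. Since $Z\ne V$, we also have $\delta_{r+1}\ge1$. Hence $n\ge\delta_r>\delta_{r+1}\ge1$.

It follows that $N-\dim Z\le1+\ldots+(n-1)$. Together with \eqref{sum} this gives $r\ge\frac Nn-\frac{n-1}2$.

Next, $\delta_j>n$ is possible only for $j\le r$, and $\delta_j\ge2$ for all $j\le r$. Thus \eqref{sum} yields
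$$\sum_{\delta_j>n}(\delta_j-n)\le\sum_{t=2}^n(n-t)=\frac{(n-1)(n-2)}2.$$
Every integer $\delta>n$ satisfies $\delta\le(n+1)(\delta-n)$. Therefore
$$N\le(n+1)\frac{(n-1)(n-2)}2+\frac{n(n+1)}2=\frac{n^3-n^2+2}2<\frac{n^3}2.$$
So both assumptions fail, a contradiction.
\end{proof}

In particular, in each dimension only finitely many homogeneous cones have a proper secant variety with unexpected preservers.

\section{Some special cones}

We now turn to the homogeneous cones that arise from tensors:
\begin{enumerate}
\item[(A)] the Segre cone of all $v_1\otimes\cdots\otimes v_k$ in $V_1\otimes\cdots\otimes V_k$;
\item[(B)] the Veronese cone of all $v^d$ in $S^dE$, and the Grassmann cone of all $v_1\wedge\cdots\wedge v_d$ in $\Lambda^dE$;
\item[(C)] the Segre--Veronese cone of all $v_1^{d_1}\otimes\cdots\otimes v_k^{d_k}$ in $S^{d_1}V_1\otimes\cdots\otimes S^{d_k}V_k$.
\end{enumerate}
In each case $\PP(X)$ is known. For (A) it consists of the maps \eqref{sf} \cite{Wes}; see \cite{GHL} for the symmetric and partially symmetric cases, and \cite{Chow} for Grassmann cones. For cubical formats and for the cones (B), one could also look up the overgroups in Dynkin's work \cite{Dyn}. Our arguments do not depend on his tables.

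\subsection{Cones of type (A)}

We use the notation of the introduction. The group $G$ consists of the maps $a_1\otimes\cdots\otimes a_k$ with $a_i\in GL(V_i)$. For $S\subseteq\{1,\ldots,k\}$ put $V_S=\bigotimes_{i\in S}V_i$. For a partition $\pi$ of $\{1,\ldots,k\}$, let $X_\pi$ be the Segre cone of the decomposition $V=\bigotimes_{B\in\pi}V_B$. Clearly, $X_\pi\subseteq X_{\pi'}$ if and only if $\pi$ refines $\pi'$.

\begin{lemma}\label{part}
There is a unique partition $\pi$ such that $Y=X_\pi$. It is invariant under every transposition $(i\,j)$ with $n_i=n_j$.
\end{lemma}

\begin{proof}
Let $M_S=\bigotimes_{i\in S}\mathfrak{sl}(V_i)$, acting as the identity on the remaining factors. Then $\End(V)=\bigoplus_SM_S$ is a decomposition into pairwise nonisomorphic irreducible $G$-modules. So $\h$ is a sum of some of the $M_S$, while $\g$ is the sum of those with $|S|\le1$.

We use induction on $k$. If $\h=\g$, which is always so for $k=1$, then $Y=X$. Otherwise $M_S\subseteq\h$ for some $S$ with $|S|\ge2$. Take a nonzero $x=v_1\otimes\cdots\otimes v_k$, and let $F=V_S\otimes\bigotimes_{i\notin S}v_i$. The group $H_S=H\cap(GL(V_S)\otimes1)$ preserves $F$, and its Lie algebra contains $M_S$. Since $\mathfrak{sl}(V_i)v_i=V_i$, we have $M_Sx=F$. Hence the orbit $H_Sx$ is dense in $F$, and so $F\subseteq Y$.

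The union of these spaces $F$ is the Segre cone $X'$ obtained by merging the factors indexed by $S$. Thus $X\subseteq X'\subseteq Y$, and Theorem \ref{main} gives $\sigma_r(X')=Z$. As $X'$ has fewer factors than $X$, the induction hypothesis shows that $Y=X_\pi$ for some $\pi$.

Uniqueness is clear. If $n_i=n_j$, then a map interchanging $V_i$ and $V_j$ lies in $\PP(Z)=\PP(Y)$, and therefore $(i\,j)$ preserves $\pi$.
\end{proof}

If $Z\ne V$, then $\pi$ has at least two blocks. We next find out when it has exactly two.

\begin{lemma}\label{two}
Let $k\ge3$ and $Z\ne V$. Then $\pi$ has exactly two blocks if and only if \eqref{unb} holds. In that case the blocks are $\{1,\ldots,k-1\}$ and $\{k\}$.
\end{lemma}

\begin{proof}
If \eqref{unb} holds, then $H$ contains $GL(U)\otimes GL(V_k)$ by Lemma \ref{det}. So $Y$ contains all matrices of rank one in $U\otimes V_k$, and $\pi$ is as stated.

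Conversely, let $\pi=\{B,B'\}$. Let $u$ and $u'$ be the dimensions of $V_B$ and $V_{B'}$. Let $e,e'$ be the dimensions, and $b,b'$ the codimensions, of the Segre cones in these two spaces. Thus $u=e+b$, $u'=e'+b'$, and $\dim X=e+e'-1$. Now $Z=\sigma_r(Y)$ is the variety of $u\times u'$ matrices of rank at most $r$. Hence $r<\min\{u,u'\}$ and $\dim Z=r(u+u'-r)$, so that \eqref{triv} gives
\begin{equation}\label{range}
b+b'<r<\min\{u,u'\}.
\end{equation}
We observe that if $|B|\ge2$, then
\begin{equation}\label{cod}
b-e+2=\prod_{i\in B}n_i-2\sum_{i\in B}(n_i-1)\ge0,
\end{equation}
with equality only if $B$ consists of two factors, one of which has dimension $2$. Indeed, for two factors of dimensions $p$ and $q$ the expression equals $(p-2)(q-2)$, and each further factor increases it strictly.

Suppose that both blocks have at least two elements. From \eqref{range} we get $e\ge b'+2$ and $e'\ge b+2$. By \eqref{cod},
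$$e\ge b'+2\ge e'\ge b+2\ge e.$$
So equality holds throughout, and each block consists of two factors, one of them of dimension $2$. Interchanging a two-dimensional factor of $B$ with one of $B'$ changes $\pi$. This contradicts Lemma \ref{part}.

We may therefore assume that $B'=\{j\}$, so that $b'=0$ and $|B|\ge2$. For $i\in B$ we have $e\ge n_i+1$. Thus \eqref{range} and \eqref{cod} give $n_j>r>b\ge n_i-1$, and hence $n_j>n_i$. So $j=k$, and \eqref{range} is \eqref{unb}.
\end{proof}

\begin{theorem}\label{segre}
Let $X$ be the Segre cone with $k\ge2$, assume that $\sigma_r(X)\ne V$, and let $\phi$ be a bijective linear map that preserves $\sigma_r(X)$. If \eqref{unb} holds, then $\phi$ is of the standard form with respect to the decomposition $V=U\otimes V_k$. If \eqref{unb} does not hold, then $\phi$ is of the standard form \eqref{sf} in each of the following cases:
\begin{enumerate}
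\item[(a)] $k\le3$;
\item[(b)] at least $k-1$ of the numbers $n_1,\ldots,n_k$ are equal;
\item[(c)] $r\le n_k$, which is automatic if $n_k>c$;
\item[(d)] $N\ge n^3/2$ or $r<N/n-(n-1)/2$, where $N=n_1\cdots n_k$ and $n=n_1+\ldots+n_k-k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{part} we have $\phi\in\PP(X_\pi)$. So $\phi$ is of the standard form with respect to $V=\bigotimes_{B\in\pi}V_B$. Case (d) is Theorem \ref{large}. In view of Lemma \ref{two}, it remains to exclude, in cases (a)--(c), the possibility that $\pi$ has at least three blocks and that one of them is not a singleton. In case (a) this is obvious.

(b) Let $I$ be a set of $k-1$ indices with equal dimensions, and let $B$ be a block with $|B|\ge2$. Pick distinct $i,j\in B$ with $i\in I$. For $i'\in I\setminus\{i,j\}$, the transposition $(i\,i')$ preserves $\pi$ and fixes $j$. It therefore preserves $B$, and so $i'\in B$. Thus $I\subseteq B$, and $\pi$ has at most two blocks.

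(c) Let $B$ be the block containing $k$ and let $W=V_B$, so that $\dim W\ge r$. Then $Y=Y'\cdot W$, where $Y'\subseteq U'$ is the Segre cone of the other blocks. There are at least two of those, so $Y'$ has codimension $c'>0$. If $r>c'$, then $H$ contains $GL(U')\otimes1$ by Lemma \ref{det}. This is impossible, since $H$ preserves $Y$.

Hence $r\le c'$. Take general $y_i\in Y'$ and $w_i\in W$, and let $z=\sum_{i=1}^ry_i\otimes w_i$. This is a matrix of rank $r$ whose column space is spanned by the $y_i$. If $z=\sum_{i=1}^ry_i'\otimes w_i'$ with $y_i'\in Y'$, then the $y_i'$ form a basis of the same space. By the trisecant lemma they agree with the $y_i$ up to order and scalars, and so the two decompositions have the same summands. Consequently $\dim Z=r\dim Y>r\dim X$, contrary to \eqref{triv}.

Finally, if $r>n_k>c$, then $\sigma_r(X)=V$ by Lemma \ref{det}. This justifies the remark in (c).
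\end{proof}

A linear map that preserves a set also preserves its closure. So the theorem applies to rank as well as to border rank, as in the following corollary.

\begin{corollary}
Let $V=(\C^q)^{\otimes k}$ with $q,k\ge2$, and let $r\ge1$ be smaller than the generic rank of tensors in $V$. A bijective linear map on $V$ preserves the tensors of rank at most $r$, or those of border rank at most $r$, if and only if it is of the standard form \eqref{sf}.
\end{corollary}

\begin{proof}
For $k=2$ both conclusions of Theorem \ref{segre} are the same. For $k\ge3$ we have $c\ge q-1$, so \eqref{unb} fails and case (b) applies.
\end{proof}

For $k=3$ and $q\ge4$ the generic rank is $\lceil q^3/(3q-2)\rceil$ \cite{Lic}. We also point out that \eqref{unb} is not confined to pencils. It holds, for example, for the format $3\times3\times6$ with $r=5$.

In the cases not covered by Theorem \ref{segre}, a further exception would require a Segre cone $Y=X_\pi$ with at least three factors such that $\sigma_r(Y)\ne V$ and
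$$\dim\sigma_r(Y)\le r(\dim Y-1).$$
Moreover, by the argument for (c), $r$ would have to exceed the dimension of every factor of $Y$. The list of defective Segre varieties proposed in \cite{AOP} contains no such example. If that list is complete, conditions (a)--(d) can be omitted. We have not been able to prove this unconditionally.

\subsection{Cones of type (B)}

Here an overgroup would make the tangent spaces of $Y$ too large, in the following sense.

\begin{lemma}\label{osc}
Let $X=X_G$ be a homogeneous cone. If $\g\,T_xX\subseteq T_xY$ for some nonzero $x\in X$, then $Z=V$.
\end{lemma}

\begin{proof}
Since $G$ is transitive on $X\setminus\{0\}$, the inclusion holds for all nonzero $x\in X$. Let $(x_1,\ldots,x_r)\in\Omega$ have nonzero entries, and let $z$ be its sum. As $\sigma_r(Y)=Z$, we can move $x_i$ within $Y$ without the sum leaving $Z$. Hence $T_{x_i}Y\subseteq T_zZ$ for every $i$. By \eqref{ter},
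$$\g\,T_zZ=\sum_i\g\,T_{x_i}X\subseteq\sum_iT_{x_i}Y\subseteq T_zZ.$$
Since $V$ is an irreducible $\g$-module, it follows that $T_zZ=V$.
\end{proof}

\begin{theorem}\label{ver}
Let $X$ be a Veronese or a Grassmann cone in $V$. If $\sigma_r(X)\ne V$, then $\PP(\sigma_r(X))=\PP(X)$.
\end{theorem}

\begin{proof}
The group $G$ is the image of $GL(E)$. Write $E=A\oplus F$, where $\dim A=1$ in the Veronese case and $\dim A=d$ in the Grassmann case. Then $V=\bigoplus_jW_j$, where
$$W_j=S^{d-j}A\otimes S^jF\qquad\text{or}\qquad W_j=\Lambda^{d-j}A\otimes\Lambda^jF,$$
respectively. The nonzero $W_j$ are pairwise nonisomorphic irreducible modules for $GL(A)\times GL(F)$. The line $W_0$ is spanned by some $x\in X$. We have $T_xX=W_0\oplus W_1$ and
$$\g\,T_xX\subseteq W_0\oplus W_1\oplus W_2.$$
The subalgebra $\mathfrak u=\Hom(F,A)$ maps $W_j$ into $W_{j-1}$. It is the nilradical of a parabolic subalgebra, so the vectors annihilated by $\mathfrak u$ form an irreducible module for $GL(A)\times GL(F)$, namely $W_0$.

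Suppose that $Y\ne X$. Then $T_xY=\h x$ is strictly larger than $T_xX$. It is stable under the stabilizer of the line $W_0$ in $G$, and hence under $GL(A)\times GL(F)$ and $\mathfrak u$. So it contains a nonzero $W_j$ with $j\ge2$. If $j>2$, then it contains $\mathfrak uW_j\ne0$, and hence $W_{j-1}$. Continuing in this way, we obtain $W_2\subseteq T_xY$. Lemma \ref{osc} now gives $Z=V$, a contradiction. Thus $Y=X$, and Theorem \ref{main} applies.
\end{proof}

In particular, if $r$ is smaller than the generic Waring rank, then every bijective linear map that preserves the forms of Waring rank at most $r$ is induced by a linear change of variables.

\subsection{Cones of type (C)}

Some restriction is needed here. If $d_k=1$, Lemma \ref{det} produces exceptions in the same way as for Segre cones. They disappear when the degrees are large enough.

\begin{theorem}
Let $X$ be a Segre--Veronese cone in $V$, with $n_i=\dim V_i\ge2$ and $d_i\ge3$ for all $i$. If $\sigma_r(X)\ne V$, then $\PP(\sigma_r(X))=\PP(X)$.
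\end{theorem}

\begin{proof}
For $k=1$ this is Theorem \ref{ver}, so let $k\ge2$. Put $f(a)=\binom{a+2}3$. We claim that
\begin{equation}\label{fab}
f(a)f(b)\ge\tfrac12(a+b-1)^3\ge f(a+b-1)\qquad\text{for }a,b\ge2.
\end{equation}
The second inequality holds because $(t+1)(t+2)\le3t^2$ for $t\ge2$. For the first one we may assume that $a\ge b$. If $b=2$, the quotient $f(a)f(b)/(a+b-1)^3$ equals $\frac23\bigl(1-(a+1)^{-2}\bigr)>\frac12$. Passing from $b$ to $b+1\le a$ multiplies it by at least $(1+\frac3b)(1+\frac1{2b})^{-3}\ge1$. This proves \eqref{fab}.

Now $\dim V\ge f(n_1)\cdots f(n_k)$ and $\dim X=n_1+\ldots+n_k-k+1$. Repeated use of \eqref{fab} gives $\dim V\ge\frac12(\dim X)^3$, and the result follows from Theorem \ref{large}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOP} H. Abo, G. Ottaviani, C. Peterson, Induction for secant varieties of Segre varieties, \emph{Trans. Amer. Math. Soc.} 361 (2009), 767--792.

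\bibitem{Ad} B. \AA dlandsvik, Joins and higher secant varieties, \emph{Math. Scand.} 61 (1987), 213--222.

\bibitem{ABSV} J. Alaminos, M. Bre\v sar, \v S. \v Spenko, A.\,R. Villena, Maps preserving zeros of a polynomial, \emph{Linear Algebra Appl.} 436 (2012), 2504--2512.

\bibitem{BDGMM} B. Biaggi, J. Draisma, F. Gesmundo, A. Maraj, M. Mi\v sinov\'a, Computing the continuous symmetries of a parametrized variety, arXiv:2607.02676.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{CGG} M.\,V. Catalisano, A.\,V. Geramita, A. Gimigliano, On the ideals of secant varieties to certain rational varieties, \emph{J. Algebra} 319 (2008), 1913--1931.

\bibitem{CC} L. Chiantini, C. Ciliberto, Weakly defective varieties, \emph{Trans. Amer. Math. Soc.} 354 (2002), 151--178.

\bibitem{Chow} W.-L. Chow, On the geometry of algebraic homogeneous spaces, \emph{Ann. of Math.} 50 (1949), 32--67.

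\bibitem{Dyn} E.\,B. Dynkin, Maximal subgroups of the classical groups, \emph{Amer. Math. Soc. Transl. Ser. 2} 6 (1957), 245--378.

\bibitem{GG} S. Garibaldi, R.\,M. Guralnick, Simple groups stabilizing polynomials, \emph{Forum Math. Pi} 3 (2015), e3.

\bibitem{GHL} F. Gesmundo, Y.\,I. Han, B. Lovitz, Linear preservers of secant varieties and other varieties of tensors, arXiv:2407.16767.

\bibitem{Har} J. Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.

\bibitem{Joh} N. Johnston, Characterizing operations preserving separability measures via linear preserver problems, \emph{Linear Multilinear Algebra} 59 (2011), 1171--1187.

\bibitem{Lic} T. Lickteig, Typical tensorial rank, \emph{Linear Algebra Appl.} 69 (1985), 95--120.

\bibitem{PD} V.\,P. Platonov, D.\,\v Z. \DJ okovi\'c, Linear preserver problems and algebraic groups, \emph{Math. Ann.} 303 (1995), 165--184.

\bibitem{BC} A. Taveira Blomenhofer, A. Casarotti, Nondefectivity of invariant secant varieties, arXiv:2312.12335.

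\bibitem{Wes} R. Westwick, Transformations on tensor spaces, \emph{Pacific J. Math.} 23 (1967), 613--620.

\bibitem{Zak} F.\,L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
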